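\documentclass[11pt]{article}

\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,cite}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newcommand{\Input}{\item[\textbf{Input:}]}
\newcommand{\Output}{\item[\textbf{Output:}]}
\newcommand{\alg}{\textnormal{\textsc{LogCover}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\APX}{\ensuremath{\mathsf{APX}}}
\newcommand{\dcc}{\textup{Min-$L$-DCC}}
\newcommand{\close}[1]{\langle #1 \rangle}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\red}{\hat\tau}
\newcommand{\bemph}[1]{\textbf{\boldmath #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Minimum-weight Directed Cycle~Covers and Their~Logarithmic Approximation~Threshold}
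\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $L$-cycle cover partitions the vertices of a graph into cycles whose lengths belong to $L$. We consider directed graphs with the triangle inequality and determine, for every finite set $L$ and up to an absolute constant factor, how well $L$-cycle covers of minimum weight can be approximated.

Let $k=\max(L)$. We give a deterministic algorithm with approximation ratio $O(\log k)$ that runs in polynomial time for every fixed $L$. The ratio known before is at least linear in $k$. We also prove that achieving a ratio of $\frac1{100}\log_2 k$ is \NP-hard as soon as $k$ exceeds an absolute constant. Previously, only \APX-hardness was known.

Thus the threshold is $\Theta(\log \max(L))$, whatever the other members of $L$ are. This answers the two questions on finite sets $L$ that Manthey posed in 2006.
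\end{abstract}

\section{Introduction}

Two classical problems ask for the cheapest way to cover the vertices of a directed graph by disjoint cycles. In the assignment problem, cycles of any length may be used, and an optimum can be found in polynomial time. In the asymmetric traveling salesman problem (ATSP), only one cycle may be used, and the triangle inequality permits a constant factor approximation~\cite{STV}. In between lie the $L$-cycle cover problems, where a set $L$ specifies the permitted lengths. They arise as relaxations of tour problems~\cite{FGM} and in routing with a limit on the number of stops per tour.

Manthey~\cite{MinCC} showed that in undirected graphs every fixed $L$ allows a constant approximation ratio. For directed graphs, he obtained a ratio linear in the number of vertices, together with a matching lower bound for certain undecidable sets $L$. That lower bound comes from the impossibility of recognizing long permitted cycles, so it says nothing about sets that can be written down. He therefore asked what ratio is achievable when $L$ is finite, and whether there are lower bounds that grow with $\max(L)$. We settle both questions.

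\subsection{Preliminaries}

Let $L\subseteq\{2,3,\ldots\}$ be non-empty. An instance of \bemph{\dcc} is a complete directed graph on a set $V$ of $n$ vertices with non-negative integer weights satisfying $w(x,z)\le w(x,y)+w(y,z)$. An \bemph{$L$-cycle cover} is a collection of vertex-disjoint directed cycles that together contain all vertices and whose lengths, counted in edges, lie in $L$. The task is to find one of minimum weight. We denote this weight by $\opt$. Let $\close L$ be the set of all sums of members of $L$, with repetitions allowed. A solution exists precisely if $n\in\close L$.

The \bemph{cost $\tau(S)$} of a set $S\subseteq V$ is the minimum weight of a cycle with vertex set $S$, and $\tau(S)=0$ if $|S|\le1$. The cost of a family of sets is the sum of their costs. By concatenating closed walks and skipping vertices, we get
\begin{equation}\label{eq:tau}
\tau(S)\le\tau(S')\ \text{ if } S\subseteq S',\qquad
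\tau(S\cup S')\le\tau(S)+\tau(S')\ \text{ if } S\cap S'\ne\emptyset .
\end{equation}
A \bemph{packing} is a family of disjoint vertex sets with sizes in $L$. We identify cycles with their vertex sets, so \dcc\ asks for a cheapest packing that covers $V$. The \bemph{incidence graph} of a family of sets is the bipartite graph that joins each set to its elements.

From now on $L$ is finite, $k=\max(L)$, and $g=\gcd(L)$. Remainders $a\bmod m$ lie in $\{0,\ldots,m-1\}$, and $[m]=\{1,\ldots,m\}$.

\begin{lemma}\label{lem:frob}
Every multiple $m\ge k^2$ of $g$ belongs to $\close L$.
\end{lemma}

\begin{proof}
Modulo $k$, the members of $L$ generate all multiples of $g$. A shortest sum of members of $L$ that is congruent to $m$ modulo $k$ has fewer than $k$ terms, since otherwise two of its partial sums, counting the empty one, are congruent. This sum is smaller than $k^2$, and adding copies of $k$ yields $m$.
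\end{proof}

\subsection{Previous Results}

\paragraph{Undirected Cycle Covers.}
The primal-dual method of Goemans and Williamson~\cite{GW} gives a ratio of $4$ if all cycles must have exactly, or at least, a given length. Building on it, Manthey~\cite{MinCC} obtained a ratio of $4(p_L+4)$ for every $L$, where $p_L$ is the Frobenius number of $L$ scaled down by $g$.

\paragraph{Directed Cycle Covers.}
Among finite sets, $L=\{2\}$ gives a matching problem, and all others give \APX-hard problems~\cite{Restricted}. The algorithm of~\cite{MinCC} runs the undirected algorithm on the weights $w(x,y)+w(y,x)$ and has ratio $2n(p_L+4)$. For finite $L$, its analysis gives $2k(p_L+4)$. The factor $k$ is the amount by which symmetrization can increase the weight of a cycle. We know of no earlier ratio sublinear in $k$, even for $L=\{k\}$, and of no earlier lower bound that grows with $k$.

Problems that ask for a single cycle are much better understood. The ATSP has constant factor approximations~\cite{STV,TV}, and a recent preprint~\cite{ktour} gives one for finding a cheap cycle through a prescribed number of vertices.

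\subsection{New Results}

We present an $O(\log k)$ approximation algorithm for \dcc\ that works for all finite sets $L$ (Theorem~\ref{thm:alg} in Section~\ref{sec:alg}). The hidden constant is absolute. In particular, the ratio does not depend on $p_L$.

We then show that this is optimal for each individual $L$: if $k$ is large, a ratio of $\frac1{100}\log_2k$ is \NP-hard to achieve (Theorem~\ref{thm:hard} in Section~\ref{sec:hard}). Consequently, unless $\mathsf P=\NP$, there is no constant factor approximation if the permitted lengths are part of the input. This variant, which was also raised in~\cite{MinCC}, is thus harder to approximate than the ATSP.

Several ingredients are borrowed. The algorithm buys connections according to their ratio of cost to progress, as Klein and Ravi~\cite{KR} do. Its balls play the role of the moats in~\cite{AKR,GW}, and their radii are chosen in the manner of Mettu and Plaxton~\cite{MP}. The lower bound starts from the set cover reduction of Lund and Yannakakis~\cite{LY}. Logarithmic hardness of set cover in terms of the set size is due to Trevisan~\cite{Trevisan}, and set systems without cycles of length two were studied by Guruswami and Sandeep~\cite{GS}. We need set systems without any short cycles. We obtain them by a blow-up in the spirit of the sparse incomparability lemma~\cite{NR,Kun}.

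\section{\boldmath An Approximation Algorithm for \dcc}\label{sec:alg}

The algorithm has two stages. The first stage connects the vertices by small sets until every component can be partitioned into permitted sizes. The second stage computes such a partition. The danger is that one expensive connecting set may have to be traversed by many of the resulting cycles. To prevent this, the first stage puts a price on every vertex that is not yet accounted for, and doubles the price from phase to phase. We will show that the total price $\Lambda$ incurred over all phases is $O(\log k)\cdot\opt$, and that the final cycle cover has weight $O(\Lambda)$.

We assume $n\in\close L$. The relation $\tau(\{x,y\})=0$ is an equivalence relation, and every subset of a class has cost zero. Hence $\opt=0$ if and only if all classes have sizes in $\close L$, and then an optimum is easy to find. So we also assume $\opt\ge1$. Let
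\[
B=8k^5\qquad\text{and}\qquad \eps=\frac1{52kB}.
\]

\subsection{Growing a Forest}\label{ssec:grow}

A \bemph{link} is a set of at least two and at most $k$ vertices. We maintain a set $F$ of links whose incidence graph on $V\cup F$ is a forest. The vertex sets of its components are called \bemph{blocks}. To \bemph{buy} a link $e$, we keep one vertex of $e$ from each block that $e$ meets, and add the resulting set to $F$ if it has at least two vertices. This merges the blocks met by $e$ and increases $\tau(F)$ by at most $\tau(e)$. Links are always bought one at a time.

We also maintain a packing $\cP$, each set of which lies inside a block. Vertices not covered by $\cP$ are \bemph{loose}. Initially $F=\cP=\emptyset$. A block is \bemph{small} if it has fewer than $B$ vertices and \bemph{large} otherwise. The \bemph{deficiency} of a block $K$ is
\[
u(K)=\begin{cases}
\text{the number of loose vertices in $K$}&\text{if $K$ is small,}\\
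|K|\bmod g&\text{if $K$ is large.}
\end{cases}
\]
In both cases $u(K)\le|K|$, $u(K)<B$, and $u(K)\equiv|K|\pmod g$. For $Z\subseteq V$, let $u(Z)$ be the total deficiency of the blocks that meet $Z$, and let $U=u(V)$. Merging blocks never increases $U$.

Phase $i=0,1,2,\ldots$ has the \bemph{price} $p=p_i=2^i/n$. A link is \bemph{affordable} if it has exactly two vertices or costs at most $kp$. Let $T(Z)$ be the minimum cost of a set of affordable links whose purchase puts all of $Z$ into one block. Let $d(x,y)$ be the minimum cost of a set of two-vertex links whose purchase puts $x$ and $y$ into one block. Then $d$ is a pseudometric that vanishes inside blocks, so we also apply it to blocks. It can only decrease over time, and $d(x,y)\le\tau(e)$ whenever $x,y\in e$.

The first two kinds of steps reduce $U$ at a cost of at most $p$ per unit.

\begin{description}
\item[Connect.] Let $Z\subseteq V$ with $B\le|Z|\le kB$, and let $\gamma=u(Z)-(u(Z)\bmod g)$. If $\gamma>0$ and $T(Z)\le p\gamma$, buy a set of links attaining $T(Z)$.
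\item[Repack.] Let $Z$ be a union of blocks with $|Z|<B$. Let $\cQ$ be a packing inside $Z$ whose sets cost at most $kp$ each. Let $\gamma$ be $u(Z)$ minus the number of vertices of $Z$ not covered by $\cQ$. If $\gamma>0$ and $\tau(\cQ)\le p\gamma$, buy the sets of $\cQ$ as links, and replace the sets of $\cP$ inside $Z$ by $\cQ$.
\end{description}

Either step reduces $U$ by at least $\gamma$. For Connect, this holds because the block containing $Z$ is large afterwards. Only Repack changes $\cP$, and it never touches a large block.

With these steps alone, our analysis would charge a long path of very cheap cycles of the optimum again in every phase. The third kind of step prevents this. It uses \bemph{balls}, each of which has a fixed center $x\in V$ and a fixed radius $r$. The ball contains the vertices $y$ that currently satisfy $d(x,y)\le r$. A vertex that has entered a ball therefore stays in it. A ball is \bemph{mature} if $r\le\eps p$. Let $h(K)\le \eps p$ be the largest radius of a mature ball centered in the block $K$, with $h(K)=0$ if there is none. Let $\hat d$ be the shortest path distance in the complete graph on the blocks with edge lengths $\max\{0,\,d(K,K')-h(K)-h(K')\}$.

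\begin{description}
\item[Shortcut.] If two blocks satisfy $d(K,K')>3\hat d(K,K')+6\eps p$, take a simple path $K=K_0,\ldots,K_m=K'$ attaining $\hat d(K,K')$. For each $j$, buy two-vertex links of total cost at most $d(K_{j-1},K_j)$ that join $K_{j-1}$ to $K_j$.
\end{description}

When no step applies, the phase ends with the placement of new balls. For a block $K$ and $m\in[2B]$, let $N(K,m)$ be the set of blocks within distance $mp$ of $K$. The pair $(K,m)$ is \bemph{dense} if these blocks have total deficiency at least $m$. We scan the dense pairs by non-increasing $m$ and select a pair if its set $N(K,m)$ is disjoint from those of all pairs selected before. For each selected pair, we place a ball of radius $4mp$ centered at a vertex of $K$. The new radii sum to at most $4pU$, and each of them is at most $8Bp$.

\begin{algorithm}[t]
\begin{algorithmic}[1]
\Input an instance of \dcc\ with $n\in\close L$ and $\opt\ge1$
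\Output an $L$-cycle cover
\State $F\gets\emptyset$, $\cP\gets\emptyset$, $p\gets1/n$
\While{$U>0$}
  \While{a Connect, Repack, or Shortcut step applies}
    \State perform it
  \EndWhile
  \State place new balls, then double $p$
\EndWhile
\State turn $F$ and $\cP$ into an $L$-cycle cover as in Section~\ref{ssec:cycles} and return it
\end{algorithmic}
\caption{\alg.}\label{algo}
\end{algorithm}

Algorithm~\ref{algo} summarizes the procedure. Let $U_i$ be the value of $U$ at the beginning of phase $i$, and let
\[
\Lambda=\sum_{i\ge0}p_iU_i ,
\]
where $U_i=0$ if phase $i$ is not executed.

\begin{lemma}\label{lem:cost}
At all times, $\tau(\cP)\le\Lambda$ and $\tau(F)\le7\Lambda$.
\end{lemma}

\begin{proof}
The links bought by Connect and Repack in phase $i$ cost at most $p_iU_i$ in total. They include all sets put into $\cP$. It remains to bound the cost of the Shortcut steps by $6\Lambda$.

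The potential $H=\sum_Kh(K)$ increases only when a ball matures, and then by at most its radius. Its total increase is thus at most $\sum_i4p_iU_{i+1}\le2\Lambda$.

Consider a Shortcut step, and let $X=\sum_jd(K_{j-1},K_j)$ and $H'=\sum_jh(K_j)$. We have $X\le\hat d(K,K')+2H'$ and $X\ge d(K,K')>3\hat d(K,K')+6\eps p$. Together these give $X<3(H'-\eps p)$. The step merges all $K_j$ into one block, whose $h$-value is at most $\eps p$. So $H$ drops by at least $H'-\eps p>X/3$.
\end{proof}

\subsection{Comparison with an Optimum Cycle Cover}

Fix an optimum $L$-cycle cover $\cO$. We look at the end of phase $i$, after the balls have been placed, and write $p=p_i$. The new balls are not yet mature, so still no step applies. A cycle $C\in\cO$ is \bemph{cheap} if $\tau(C)\le\eps p$, \bemph{expensive} if $\tau(C)>kp$, and \bemph{medium} otherwise.

Let $\cO_i$ consist of all medium cycles and of those cheap cycles that are contained in some ball. A cheap cycle contained in a mature ball is \bemph{free}. For $C\in\cO_i$, let $\red_i(C)=0$ if $C$ is free and $\red_i(C)=\tau(C)$ otherwise. We extend $\red_i$ to families by summation. The Shortcut steps ensure that free cycles can be imitated almost for free.

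\begin{lemma}\label{lem:imitate}
Let $\cA\subseteq\cO_i$, and suppose that buying $\cA$ would put $Z\subseteq V$ into one block. Then
\begin{enumerate}
\item $d(x,y)\le3\red_i(\cA)+6\eps p$ for all $x,y\in Z$, and
\item $T(Z)\le3\red_i(\cA)+p/4$ if $|Z|\le kB$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a cycle $C\in\cO_i$ meets two blocks $K$ and $K'$, then $\hat d(K,K')\le\red_i(C)$. This is clear if $C$ is not free. If $C$ lies in a mature ball centered in the block $M$, then $d(K,M)$ and $d(M,K')$ are at most $h(M)$, so $\hat d(K,K')=0$. Hence the blocks of $x$ and $y$ have $\hat d$-distance at most $\red_i(\cA)$. The first claim follows since no Shortcut step applies.

For the second claim, consider the bipartite graph that joins each cycle of $\cA$ to the blocks it meets. Take a minimal subtree that contains the blocks meeting $Z$. Call these blocks and all nodes of degree at least three \emph{key nodes}. There are fewer than $|Z|$ nodes of degree at least three, so the key nodes cut the tree into fewer than $2|Z|$ paths.

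Each key cycle $C$ is affordable and costs at most $\red_i(C)+\eps p$. We use all of them. On each path, we join the first block to the last block by two-vertex links, applying the first claim to the cycles between them. This connects $Z$ at a cost of at most $3\red_i(\cA)+13|Z|\eps p\le3\red_i(\cA)+p/4$.
\end{proof}

Let $y_i$ be the number of vertices on expensive cycles.

\begin{lemma}\label{lem:phase}
We have $p_iU_{i+1}\le12\,\red_i(\cO_i)+2p_iy_i$.
\end{lemma}

\begin{proof}
Let $Q$ be one of the blocks that would result from buying all of $\cO_i$. Let $\cA$ be the set of cycles of $\cO_i$ inside $Q$, and let $y$ be the number of vertices of $Q$ on expensive cycles. It suffices to prove
\[
p\cdot u(Q)\le12\,\red_i(\cA)+2py .
\]
We may assume $u(Q)\ge1$, and we distinguish three cases.

\emph{Case 1: $u(Q)\ge2B$.} Take a spanning tree of the bipartite graph between the cycles of $\cA$ and the current blocks in $Q$, and root it at a block. Give each block $K$ the weight $u(K)<B$. As long as the total weight is at least $B$, choose a deepest node whose subtree has weight at least $B$, and split off a part as follows.
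\begin{itemize}
\item If the node is a cycle, remove its subtree. This part has weight less than $kB$.
\item If the node is a block, start with its own weight and add subtrees of its children until the weight reaches $B$. Remove these subtrees and set the weight of the block to zero. This part has weight less than $2B$.
\end{itemize}
The parts have pairwise disjoint sets $\cA_j$ of cycles. Their weights $m_j$ satisfy $B\le m_j\le kB$ and $\sum_jm_j>u(Q)-B\ge u(Q)/2$.

Form $Z_j$ by taking $u(K)$ vertices from each block $K$ that contributes to $m_j$. Then $|Z_j|=u(Z_j)=m_j$, and $\cA_j$ connects $Z_j$. Connect does not apply to $Z_j$, so Lemma~\ref{lem:imitate} gives
\[
p(m_j-k+1)\le T(Z_j)\le3\red_i(\cA_j)+p/4 .
\]
As $m_j\ge2k$, we get $pm_j\le6\red_i(\cA_j)$. Summing over $j$ yields $p\cdot u(Q)\le12\red_i(\cA)$.

\emph{Case 2: $u(Q)<2B$, and some cheap cycle $C\notin\cO_i$ meets $Q$.} Let $m=u(Q)$ and suppose that $6\red_i(\cA)<mp$. By Lemma~\ref{lem:imitate}, any two vertices of $Q$ are within distance $mp$. Hence $(K,m)$ is dense for any block $K\subseteq Q$. Some selected pair $(K',m')$ then has $m'\ge m$ and $d(K,K')\le2m'p$. Every vertex of $C$ is within distance $mp+\eps p\le2m'p$ of $K$, so $C$ lies in the ball placed for $(K',m')$. This contradicts $C\notin\cO_i$. Therefore $p\cdot u(Q)\le6\red_i(\cA)$.

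\emph{Case 3: $u(Q)<2B$, and all cheap cycles that meet $Q$ belong to $\cO_i$.} Now $\cA$ is a packing that covers all but $y$ vertices of $Q$. We claim that
\begin{equation}\label{eq:closed}
p\,(u(Q)-y)\le3\red_i(\cA)+p/4 .
\end{equation}
If $|Q|<B$, then $\tau(\cA)\le\red_i(\cA)+B\eps p$. Since Repack does not apply to $Q$ and $\cA$, we obtain~\eqref{eq:closed}.

If $|Q|\ge B$, choose $Z\subseteq Q$ with $B\le|Z|\le2B$ that meets every block of positive deficiency in $Q$. We have $u(Z)=u(Q)\equiv|Q|\equiv y\pmod g$, and thus $u(Z)\bmod g\le y$. Since Connect does not apply to $Z$, Lemma~\ref{lem:imitate} gives~\eqref{eq:closed} again.

Finally, \eqref{eq:closed} and $u(Q)\ge1$ imply $p\cdot u(Q)\le4\red_i(\cA)+2py$.
\end{proof}

The logarithm enters in the next lemma: each cycle of $\cO$ is charged in only $O(\log k)$ phases.

\begin{lemma}\label{lem:lambda}
We have $\Lambda=O(\log k)\cdot\opt$.
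\end{lemma}

\begin{proof}
A cycle $C\in\cO$ is medium in at most $\log_2(k/\eps)+1$ phases. Suppose that $j$ is the first phase at whose end $C$ is contained in a ball. That ball has radius at most $8Bp_j$, so it is mature in all phases $i$ with $\eps p_i\ge8Bp_j$. Hence there are at most $\log_2(8B/\eps)+1$ phases in which $C$ is cheap, belongs to $\cO_i$, and is not free. Both bounds are $O(\log k)$, which gives $\sum_i\red_i(\cO_i)=O(\log k)\cdot\opt$. Furthermore,
\[
\sum_ip_iy_i\le\sum_{C\in\cO}\ \sum_{i:\,kp_i<\tau(C)}kp_i\le2\,\opt .
\]
Since $\Lambda=1+2\sum_ip_iU_{i+1}$ and $\opt\ge1$, Lemma~\ref{lem:phase} completes the proof.
\end{proof}

Every executed phase has $U_i\ge1$ and thus $2^i/n\le\Lambda$. So the first stage ends after polynomially many phases.

\subsection{From the Forest to a Cycle Cover}\label{ssec:cycles}

From here on, $F$, $\cP$, and the term ``loose'' refer to the end of the first stage, when $U=0$. The small blocks are then covered by $\cP$, and the size of each large block is divisible by $g$. We keep most sets of $\cP$ and gather the loose vertices into groups of exactly $k$. The number of loose vertices need not be divisible by $k$, so we first reserve some sets in which the remainder can be corrected.

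A \bemph{seed} is a large block that was created, at some time, by a link that merged only small blocks. Distinct seeds are disjoint, and every block that was ever large contains a seed. For a seed $S$, let $F_S$ and $\cP_S$ consist of the members of $F$ and $\cP$ inside $S$. The packing $\cP_S$ and the loose vertices of $S$ partition $S$.

\begin{lemma}\label{lem:station}
Every seed $S$ contains a set $R$ that is a union of sets of $\cP_S$ and loose vertices and satisfies
\[
k^2+k\le|R|\le2k^2\qquad\text{and}\qquad 2k^2\,\tau(R)\le\tau(F_S)+\tau(\cP_S).
\]
\end{lemma}

\begin{proof}
Replace each link of $F_S$ by a path through its vertices. This gives a spanning tree of $S$ whose edges $\{x,y\}$ have total cost at most $k\tau(F_S)$. Walking around this tree yields an order of $S$ in which the costs of consecutive pairs sum to at most $2k\tau(F_S)$.

List the sets of $\cP_S$ and the loose vertices, as singletons, in the order of their first vertices. Cut the list greedily into segments with at least $k^2+k$ vertices each, and discard the rest. Each segment has fewer than $k^2+2k\le2k^2$ vertices, so there are at least $B/(2k^2)=4k^3$ segments.

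By~\eqref{eq:tau}, the union of a segment costs at most as much as its sets plus the consecutive pairs in the stretch of the order that their first vertices span. These stretches are disjoint. The unions thus cost at most $2k\tau(F_S)+\tau(\cP_S)$ in total, and the cheapest one is as claimed.
\end{proof}

We fix one such set in each seed and call it a \bemph{station}. The sets of $\cP$ inside stations are dissolved. All other sets of $\cP$ become cycles of the output.

Take the incidence tree of a final large block and root it at a vertex. For each station $R$ in the block, attach a new leaf to some vertex of $R$. Give this leaf the \bemph{load} $\mu=|R|$. Loose vertices outside the stations have load $1$, and all other nodes have load $0$. The total load of the tree is divisible by $g$. For a set $X$ of nodes, let
\[
b(X)=\begin{cases}
\mu(X)\bmod g&\text{if $X$ contains a station leaf,}\\
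\mu(X)\bmod k&\text{otherwise.}
\end{cases}
\]
Because $g$ divides $k$, we have $b(X\cup X')\le b(X)+b(X')$ for disjoint $X$ and $X'$. Let $T_z$ be the subtree of the node $z$. The \bemph{excess} of a link $e$ is
\[
\delta_e=\sum_{c\text{ child of }e}b(T_c)-b(T_e)\ \ge\ 0 .
\]
The next lemma shows that $\delta_e/k$ bounds, up to an additive constant, how often we have to pay for $e$. Sums over $e$ range over the links in final large blocks.

\begin{lemma}\label{lem:route}
We can compute an $L$-cycle cover of weight at most
\[
2\tau(\cP)+5\tau(F)+\frac1k\sum_e\delta_e\,\tau(e).
\]
\end{lemma}

\begin{proof}
Each node $z$ will pass a \emph{bag} of $\beta(z)<k$ vertices to its parent. We choose these numbers from the top down, starting with $\beta=0$ at the root. We maintain that $\beta(z)\equiv\mu(T_z)\pmod g$, that $\beta(z)=b(T_z)$ if $T_z$ has no station leaf, and that
\begin{equation}\label{eq:bag}
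\mu(z)+\sum_{c\text{ child of }z}\beta(c)\equiv\beta(z)\pmod k
\end{equation}
for every node $z$ other than a station leaf. If $T_z$ has no station leaf, we set $\beta(c)=b(T_c)$ for all children. Otherwise, we do so for all children except one whose subtree contains a station leaf, and we let~\eqref{eq:bag} determine the value for that child. In both cases the conditions are preserved.

Now we form the bags from the bottom up. The bag of a vertex is \emph{anchored} at that vertex. The bag of a link or station leaf is anchored at its parent. The \emph{weight} of a bag is the cost of the bag together with its anchor.

At the leaf of a station $R$, we put any $\beta$ vertices of $R$ into the bag, which then has weight at most $\tau(R)$. The number of remaining vertices of $R$ is at least $k^2$ and divisible by $g$. By Lemma~\ref{lem:frob}, they can be split into sets with sizes in $L$. There are at most $k^2$ such sets, each of cost at most $\tau(R)$.

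At any other node $z$, we take the non-empty bags of the children. If $z$ is a vertex of load $1$, we add the bag $\{z\}$ of weight zero. We concatenate these bags in order of non-increasing weight, and cut off groups of $k$ consecutive vertices from the front until $\beta(z)$ vertices remain. This is possible by~\eqref{eq:bag}. The groups become cycles, and the remainder is the bag of $z$.

Let $\tau_z=\tau(z)$ if $z$ is a link and $\tau_z=0$ if $z$ is a vertex. All anchors involved lie in the link $z$ or equal the vertex $z$. By~\eqref{eq:tau}, a group costs at most $\tau_z$ plus the weights of the bags it meets, and the weight of the new bag obeys the same bound. Bags have fewer than $k$ vertices, so the first bag that meets a group ends in that group. Only the last bag that meets the group can fail to end in it, and it is no heavier than the first. Hence a group costs at most $\tau_z$ plus twice the weight of the bags that end in it. If $\nu_z$ groups are formed at $z$, we obtain
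\[
\text{cost of the groups}+2\cdot\text{weight of the new bag}\ \le\ (\nu_z+2)\,\tau_z+2\cdot\text{weight of the old bags}.
\]
Summing over all nodes, the groups cost at most $\sum_e(\nu_e+2)\tau(e)+2\sum_R\tau(R)$.

All children $c$ of a link $e$, with at most one exception, have $\beta(c)=b(T_c)$. Thus $k\nu_e\le k+b(T_e)+\delta_e$, which gives $\nu_e\le2+\delta_e/k$. By Lemma~\ref{lem:station}, the terms that involve stations add up to at most $(k^2+2)\sum_R\tau(R)\le\tau(F)+\tau(\cP)$. The retained sets of $\cP$ cost at most $\tau(\cP)$. The bags of the roots are empty, so every vertex is covered.
\end{proof}

It remains to see that the prices pay for the excess.

\begin{lemma}\label{lem:excess}
We have $\frac1k\sum_e\delta_e\,\tau(e)\le\Lambda$.
\end{lemma}

\begin{proof}
A link with two vertices has one child and no excess. Any other link bought in phase $i$ costs at most $kp_i$. So it suffices to show that the links bought in phase $i$ have total excess at most $U_i$.

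Consider the blocks at the beginning of phase $i$ that end up in large blocks. Each such block $K$, together with its links and the station leaves attached to its vertices, forms a connected set $X_K$ of tree nodes. Contract these sets. For every node $z$ of the contracted trees, the quantity
\[
b(z)+\sum_{c\text{ child of }z}b(T_c)-b(T_z)
\]
is non-negative, and for a link $e$ bought in phase $i$ it equals $\delta_e$. The sum of these quantities telescopes to at most $\sum_Kb(X_K)$. We bound this by $U_i$, evaluating $u$ at the beginning of phase $i$.

Suppose that $K$ is large at that time. Then $X_K$ contains a station leaf, and every station and every set of $\cP$ is either inside $K$ or disjoint from $K$. Hence $b(X_K)=|K|\bmod g=u(K)$.

For the other blocks, let $V_i$ be the set of vertices that lie in small blocks at that time. If the leaf of a station $R$ is attached to a vertex of $V_i$, then the seed of $R$ is created later, and so $R\subseteq V_i$. The $b$-value $|R|\bmod g$ of this leaf is at most the number of loose vertices in $R$. By subadditivity, the sum of $b(X_K)$ over the small blocks is at most the final number of loose vertices in $V_i$. Every later Repack step acts inside $V_i$ and reduces the number of loose vertices there. So this number is at most the total deficiency of the small blocks at the beginning of phase $i$.
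\end{proof}

Putting the two stages together, we arrive at our first main result.

\begin{theorem}\label{thm:alg}
There is an absolute constant $c$ such that, for every finite non-empty set $L\subseteq\{2,3,\ldots\}$ with $k=\max(L)$, \alg\ is a factor $c\log k$ approximation algorithm for \dcc. It is deterministic and runs in polynomial time for every fixed $L$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:cost}, \ref{lem:route}, and~\ref{lem:excess}, the output has weight at most $38\Lambda$. Lemma~\ref{lem:lambda} gives the ratio.

The number of phases is polynomial in the input length. Each step reduces $U$ or the number of blocks, so there are at most $2n$ steps overall. There are $n^{O(k^6)}$ candidates for $Z$, and the number of packings inside a set of fewer than $B$ vertices depends only on $k$. Computing $T(Z)$ is a node-weighted Steiner tree problem with at most $kB$ terminals in the bipartite graph between blocks and affordable links. The dynamic program of Dreyfus and Wagner~\cite{DW} solves it in polynomial time. Finally, $\tau$ is evaluated only on sets of at most $2k^2$ vertices.
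\end{proof}

\section{\boldmath Inapproximability of \dcc}\label{sec:hard}

We reduce from set cover by turning each set into a directed cycle through its elements. The obstacle is that a tour could follow one such cycle for a while and then switch to another. If the set system has no short cycles, however, a tour of small weight has to complete every cycle that it starts.

Our starting point is the following form of the hardness of label cover.

\begin{theorem}[\cite{ALMSS,Raz,Feige}]\label{thm:lc}
There is a constant $\theta<1$ such that the following problem is \NP-hard for every fixed $r\ge1$. We are given a $15^r$-regular bipartite graph $(W,E)$ with sides $W_1$ and $W_2$, label sets $\Sigma_1$ and $\Sigma_2$ of sizes $7^r$ and $2^r$, and a map $\pi_e:\Sigma_1\to\Sigma_2$ for each edge $e$. A labeling assigns labels from $\Sigma_j$ to $W_j$. It satisfies $e$ if $\pi_e$ maps the label of the end in $W_1$ to the label of the end in $W_2$. We have to distinguish yes-instances, where some labeling satisfies all edges, from no-instances, where every labeling satisfies at most $\theta^r|E|$ edges.
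\end{theorem}

The $r$-fold repetition of the clause--variable game for 3SAT-5~\cite{Feige} has degrees $3^r$ on $W_1$ and $5^r$ on $W_2$. To get the regular form, take $3^r$ copies of each vertex of $W_1$ and $5^r$ copies of each vertex of $W_2$, and join all copies of adjacent vertices. This does not change the largest fraction of edges that can be satisfied.

\subsection{A Set System}

Let $k$ be large, let $\ell=\lfloor\frac14\log_2k\rfloor$, and let $r=O(\log\ell)$ be the least integer with $\theta^r<2/\ell^2$.

Choose $2^\ell\ell(r+1)$ vectors in $\{0,1\}^{\Sigma_2}$ such that every assignment of bits to at most $\ell$ coordinates agrees with one of them. Random vectors work with positive probability: there are at most $2^{\ell(r+1)}$ non-empty assignments, and each is missed with probability at most $e^{-\ell(r+1)}$. Let $\Omega$ consist of these vectors and their complements, with repeated vectors treated as distinct. Put
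\[
s=15^r\,|\Omega|/2,\qquad f=7^r+2^r,\qquad t=8f^2s^2 .
\]
Then $st=2^{3\ell}\ell^{O(1)}\le k$ if $k$ is large enough.

The \bemph{core elements} are the $s|W|$ pairs in $E\times\Omega$. For each vertex $x\in W$ and each of its labels $a$, we define
\[
S(x,a)=\begin{cases}
\{(e,\omega)\mid x\in e,\ \omega_{\pi_e(a)}=0\}&\text{if }x\in W_1,\\
\{(e,\omega)\mid x\in e,\ \omega_a=1\}&\text{if }x\in W_2.
\end{cases}
\]
Each set has exactly $s$ elements. Each element lies in at least one and at most $f$ sets. The following lemma is the argument of Lund and Yannakakis~\cite{LY}.

\begin{lemma}\label{lem:ly}
In a yes-instance, $|W|$ of the sets, one for each $x\in W$, partition the core elements. In a no-instance, at least $\ell|W|/8$ sets are needed to cover them.
\end{lemma}

\begin{proof}
For the first claim, take the sets given by a labeling that satisfies all edges.

For the second, suppose that fewer than $\ell|W|/8$ sets form a cover, and regard them as lists of labels for the vertices. Fewer than $|W|/4$ vertices have more than $\ell/2$ labels. By regularity, at least half of the edges have at most $\ell/2$ labels at each end. The two lists of such an edge $e$ contain a pair that satisfies $e$, since otherwise, by the choice of $\Omega$, some $(e,\omega)$ is uncovered. Picking a random label from each non-empty list satisfies an expected fraction of at least $\frac12(2/\ell)^2>\theta^r$ of the edges, a contradiction.
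\end{proof}

Next we make all sets have size $k$. We replace each core element by $t$ \bemph{replicas} that lie in the same sets. For each $x\in W$, we also add $k-st$ new elements that lie in exactly the sets $S(x,\cdot)$. The resulting \bemph{padded system} has $k|W|$ elements. In a yes-instance, the $|W|$ sets of Lemma~\ref{lem:ly} still form a partition.

The incidence graph of the padded system has maximum degree at most $k$. We can thus greedily assign colors $\chi(\cdot)\in[k^2]$ so that two elements of a common set have different colors, and so do two sets with a common element.

\subsection{Removing Short Cycles}

Given permutations $\sigma_{ij}$ of $[N]$ for $i,j\in[k^2]$, let $G_\sigma$ be the bipartite graph with two copies of $[k^2]\times[N]$ as its sides, in which the left node $(i,a)$ is adjacent to the right nodes $(j,\sigma_{ij}(a))$. A node of $G_\sigma$ is \bemph{bad} if it lies on a cycle of length at most $2k^2$.

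\begin{lemma}\label{lem:perm}
There are a number $N$ and permutations $\sigma_{ij}$, depending only on $k$, with the following properties.
\begin{enumerate}
\item At most $N/k^2$ nodes are bad.
\item Let $I,J\subseteq[k^2]$ with $|I|=t$ and $1\le|J|\le f$. Let $A_j\subseteq[N]$ for $j\in J$ satisfy $\prod_{j\in J}(1-|A_j|/N)\ge1/s$. Then there are $i\in I$ and $a\in[N]$ with $\sigma_{ij}(a)\notin A_j$ for all $j\in J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the permutations independently and uniformly at random, and let $N\to\infty$ with $k$ fixed. The expected number of cycles of length $m\le2k^2$ is at most $(2k^2N)^m(N-m)^{-m}$, which stays bounded. By Markov's inequality, the first property holds with probability tending to one.

For the second property, fix $I$, $J$, and the sets $A_j$, and let $X$ count the suitable pairs $(i,a)$. Its expectation is at least $tN/s$. Reveal the at most $tfN$ relevant values $\sigma_{ij}(a)$ one at a time. Exchanging two values of one permutation changes $X$ by at most $2$, so each revealed value changes the conditional expectation by at most $2$. Azuma's inequality gives
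\[
\Pr[X=0]\le\exp\left(-\frac{(tN/s)^2}{8tfN}\right)=e^{-fN}.
\]
There are $O(2^{fN})$ choices of $I$, $J$, and the sets $A_j$. So the second property also holds with probability tending to one.
\end{proof}

Let $V$ consist of all pairs $(v,a)$, where $v$ is an element of the padded system and $a\in[N]$. Thus $n=k|W|N$. Each set $S$ of the padded system has $N$ \bemph{lifts}
\[
S_b=\{(v,a)\mid v\in S,\ \sigma_{\chi(v)\chi(S)}(a)=b\},\qquad b\in[N].
\]
They have size $k$ and partition $S\times[N]$. Every vertex lies in some lift.

\begin{lemma}\label{lem:lift}
In a no-instance, at least $(\ell/8-1)\,n/k$ lifts are needed to cover $V$.
\end{lemma}

\begin{proof}
Consider a cover, and suppose that it uses $q_SN$ lifts of each set $S$. Fix a core element. Its $t$ replicas have distinct colors, and so do the sets that contain it. All pairs $(v,a)$ with $v$ one of these replicas are covered. By the second property in Lemma~\ref{lem:perm}, the product of $1-q_S$ over the sets containing the core element is less than $1/s$.

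Now choose each set $S$ independently with probability $q_S$, and add one more set for each core element that remains uncovered. This covers all $s|W|$ core elements with at most $\sum_Sq_S+|W|$ sets in expectation. Lemma~\ref{lem:ly} yields $\sum_Sq_S\ge(\ell/8-1)|W|$.
\end{proof}

A lift $S_b$ is \bemph{good} if the right node $(\chi(S),b)$ is not bad. For each good lift, we draw a directed cycle through its $k$ vertices, which we call a \bemph{ring}. Let $\Gamma$ be the directed multigraph on $V$ formed by all rings.

\begin{lemma}\label{lem:ring}
Every simple directed cycle of $\Gamma$ with fewer than $k^2$ edges is a ring.
\end{lemma}

\begin{proof}
Otherwise, the cycle uses edges of at least two rings. Split it into maximal paths that stay in one ring. This gives a closed walk of length at most $2k^2$ in the incidence graph of the good lifts that never immediately reverses an edge.

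Map each vertex $(v,a)$ to the left node $(\chi(v),a)$ and each lift $S_b$ to the right node $(\chi(S),b)$. This map preserves adjacency, and by the choice of $\chi$ it is injective on every neighborhood. So the image of the walk never immediately reverses an edge either. It therefore contains a cycle of $G_\sigma$ of length at most $2k^2$. The right nodes of this cycle are bad, but they are images of good lifts, a contradiction.
\end{proof}

\begin{theorem}\label{thm:hard}
There is an absolute constant $k_0$ such that, for every finite set $L\subseteq\{2,3,\ldots\}$ with $k=\max(L)\ge k_0$, it is \NP-hard to approximate \dcc\ within a factor of $\frac1{100}\log_2k$. This holds even if all edge weights lie in $[k^2]$.
\end{theorem}

\begin{proof}
Let $w(x,y)$ be the minimum of $k^2$ and the distance from $x$ to $y$ in $\Gamma$. These weights satisfy the triangle inequality. Since $\Omega$ and the permutations depend only on $k$, the construction is deterministic and takes polynomial time. The instance is feasible because $k$ divides $n$.

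In a yes-instance, the lifts of the $|W|$ sets from Lemma~\ref{lem:ly} partition $V$ into $n/k$ sets of size $k\in L$. A good lift costs at most $k$. At most a $1/k^2$ fraction of these lifts are not good, and each of them costs at most $k^3$. Hence $\opt\le2n$.

In a no-instance, let $C$ be any cycle of an $L$-cycle cover. We claim that its vertices can be covered by at most $w(C)/k$ lifts. If $w(C)\ge k^2$, we use one lift for each of its at most $k$ vertices. If $w(C)<k^2$, then each edge of $C$ corresponds to a shortest path in $\Gamma$. These paths form a closed walk with $w(C)$ edges through all vertices of $C$. The walk decomposes into simple cycles, which are rings by Lemma~\ref{lem:ring}. There are exactly $w(C)/k$ of them, and the claim follows. Summing over all cycles and applying Lemma~\ref{lem:lift}, we get $\opt\ge(\ell/8-1)n$.

The gap between the two cases is $\ell/16-1/2$, which exceeds $\frac1{100}\log_2k$ for large $k$.
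\end{proof}

\section{Concluding Remarks}

Theorems~\ref{thm:alg} and~\ref{thm:hard} show that the approximability of \dcc\ for finite $L$ is governed by the largest permitted length alone. For instance, the sets $\{k\}$, $\{k-1,k\}$, and $\{2,3,\ldots,k\}$ all have threshold $\Theta(\log k)$. The algorithm uses only the two properties in~\eqref{eq:tau}, which are essentially the axioms of a diversity~\cite{BT}. It therefore also partitions a metric space into groups with sizes in $L$ so as to approximately minimize, for example, the sum of their diameters.

Two questions remain. First, the exponent of our running time is $O(k^6)$, so the algorithm is of no use for infinite sets $L$ or for lengths that grow with $n$. Is a polylogarithmic ratio possible in polynomial time if the permitted lengths are part of the input? Theorem~\ref{thm:hard} excludes only constant ratios for this variant. Second, we have not optimized the constants. Is the threshold $(1+o(1))\ln k$, as it is for set cover with sets of size $k$?

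\end{document}
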